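\documentclass{scrartcl}
\KOMAoptions{paper=a4,abstract=on}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\LX}{\mathrm{L}\mathfrak{X}}
\newcommand{\mon}[1]{\langle #1\rangle_{+}}
\newcommand{\gp}[2]{(#1\mid #2)}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exe}[teo]{Example}

\title{Cancellative semigroups, groups of fractions,\\ and the Jacobson radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

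\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the semigroup algebra $K[S]$ over a field of characteristic zero is semiprimitive whenever $S$ embeds in a locally graded group, in a hyperbolic group, or in the fundamental group of a graph of locally graded groups. For these classes, which contain all solvable and all elementary amenable groups, this answers a question on $\CC[S]$ recorded by Dales, Strauss, Zelenyuk and Zelenyuk in \cite{dszz}. We do not settle the question for every cancellative semigroup, but we show that any counterexample involves an infinite finitely generated group without nontrivial finite quotients. In characteristic $p$, we determine the elementary amenable groups all of whose subsemigroups have semiprimitive algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In 1950, Rickart proved by analytic means that the complex algebra of every group is semiprimitive, that is, has zero Jacobson radical \cite{rickart}. Amitsur extended this in 1959 to all fields of characteristic zero that are not algebraic over $\QQ$ \cite{amitsur}. The rational and modular versions of the problem then became a central theme in the theory of group rings (see \cite[Chapter 7]{passman}).

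The arguments for groups rely on the trace and on the involution $g\mapsto g^{-1}$, and they do not carry over to a cancellative semigroup, even one that lies inside a group. Progress there has come one class at a time. Schneider and Weissglass treated semigroups with order-like properties \cite{sw}, Munn the commutative semigroups \cite{munn}, and Jespers and Okni\'nski the nilpotent ones \cite{jo}; the monograph \cite{oknbook} is the standard reference. Primeness and semiprimeness are completely understood through the work of Okni\'nski \cite{okn93} and Clase \cite{clase}.

Two results on the Jacobson radical are closest to ours. In 1994, Okni\'nski showed that if the algebra of a cancellative semigroup has nonzero radical, then so does the algebra of a subsemigroup that has a group of fractions. He deduced that algebras of unique product semigroups are semiprimitive \cite{okn94}. In 1996, Kelarev proved semiprimitivity in characteristic zero for all cancellative semigroups of matrices \cite{kelarev}. Subsemigroups of residually finite groups are covered by Maschke's theorem. The general problem is stated by Dales, Strauss, Zelenyuk and Zelenyuk \cite{dszz} as follows:

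\begin{quote}
\textit{``Let $S$ be a cancellative semigroup. We do not know if $\ell^1(S)$ or $\CC S$ is necessarily semisimple; this is true if $S$ is either finite or abelian.''}
\end{quote}

They add that they do not know the answer for subsemigroups of groups either.

This paper concerns the algebraic part of the question. We answer it affirmatively, over every field of characteristic zero, for all subsemigroups of locally graded groups, of hyperbolic groups, and of fundamental groups of graphs of locally graded groups. As far as we know, this is new already for $\CC[S]$ with $S$ inside a solvable group. Our answer to the general question is only partial: we obtain strong restrictions on a counterexample, but we do not exclude one (see Remark \ref{rem:left}).

The material is arranged in three sections. Section \ref{sec:monoids} introduces critical elements, which are the radical elements of smallest support among all submonoids. There we rework Okni\'nski's reduction from \cite{okn94} so that it keeps track of the support.

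In Section \ref{sec:fractions}, we study the group $G$ generated by the support of a critical element and prove the two facts on which everything else rests. The normal closure in $G$ of the ratios of the elements of the support is finitely generated (Proposition \ref{prop:fg}), and $G$ has no action of general type on a hyperbolic space (Proposition \ref{prop:ngt}). Both hold in any characteristic.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, which applies to arbitrary cancellative semigroups. Subsections \ref{sub:lg} and \ref{sub:hyp} derive the semiprimitivity statements above. Subsection \ref{sub:trans} gives further restrictions over fields such as $\CC$, and Subsection \ref{sub:mod} treats elementary amenable groups in positive characteristic.

\section{Cancellative monoids and their algebras}\label{sec:monoids}

This section collects the tools that move an element of the radical from a monoid to a smaller one. Throughout, $K$ is a field and $J(R)$ is the Jacobson radical of a ring $R$. We write $\supp f$ for the support of an element $f$ of a semigroup algebra, and $\mon{A}$ for the submonoid generated by a subset $A$ of a monoid.

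Let $S$ be a cancellative semigroup, and let $S^1$ be $S$ with an identity adjoined if it has none. An equation $st=s$ or $ts=s$ in $S$ forces $t$ to be an identity, so $S^1$ is cancellative. Since $K[S]$ is an ideal of $K[S^1]$, we have $J(K[S])=K[S]\cap J(K[S^1])$. We may therefore work with monoids.

\begin{defi}
A submonoid $P$ of a monoid $Q$ is \textbf{left unitary} if $p\in P$, $s\in Q$ and $ps\in P$ imply $s\in P$. \textbf{Right unitary} submonoids are defined symmetrically.
\end{defi}

Being left unitary is transitive, and it is preserved by intersections and by preimages under homomorphisms. If $Q$ lies in a group, then its intersection with any subgroup is left unitary in $Q$.

\begin{lemma}\label{lem:restrict}
Let $P$ be a submonoid of a monoid $Q$, and let $E:K[Q]\to K[P]$ be the linear map that fixes $P$ and annihilates $Q\setminus P$.
\begin{enumerate}[{\normalfont (i)}]
\item If $P$ is left unitary, then $J(K[Q])\cap K[P]\subseteq J(K[P])$.
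\item If $Q\setminus P$ is an ideal of $Q$, then $E(J(K[Q]))\subseteq J(K[P])$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the map $E$ is left $K[P]$-linear. If $y\in J(K[Q])\cap K[P]$ and $(1-y)v=1$, then $(1-y)E(v)=1$. So $J(K[Q])\cap K[P]$ is a right quasi-regular ideal of $K[P]$. In case (ii), the map $E$ is a surjective ring homomorphism.
\end{proof}

We will also need the following theorem of Cohen and Montgomery.

\begin{teo}[Theorem 4.4 of \cite{cm}]\label{thm:cm}
Let $R$ be a unital $K$-algebra graded by a finite group of order $n$. Then $J(R)^n$ lies in the largest graded ideal contained in $J(R)$. If $n$ is invertible in $K$, then $J(R)$ is graded.
\end{teo}

\subsection{The reversive congruence}

The next relation and its basic properties are due to Okni\'nski \cite{okn93}.

\begin{defi}
Let $Q$ be a cancellative monoid. For $s,t\in Q$, we write $s\,\rho_Q\,t$ if $sxQ\cap txQ\neq\emptyset$ for every $x\in Q$. We call $\rho_Q$ the \textbf{reversive congruence} of $Q$.
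\end{defi}

\begin{lemma}\label{lem:rho}
The relation $\rho_Q$ is a congruence, and $\overline Q=Q/\rho_Q$ is left cancellative. Moreover, if $\overline s\,\overline Q\cap\overline t\,\overline Q\neq\emptyset$, then $sQ\cap tQ\neq\emptyset$.
\end{lemma}

\begin{proof}
The relation is clearly reflexive, symmetric and compatible with multiplication on both sides. Suppose that $s\,\rho_Q\,t$ and $t\,\rho_Q\,u$, and let $x\in Q$. There are $y,z\in Q$ with $sxy=txz$, and then $y',z'\in Q$ with $txzy'=uxzz'$. Hence $sxyy'=uxzz'$, which proves transitivity. Left cancellation in $Q$ shows that $us\,\rho_Q\,ut$ implies $s\,\rho_Q\,t$. Finally, if $sy\,\rho_Q\,tz$, then $syQ$ meets $tzQ$, and so $sQ$ meets $tQ$.
\end{proof}

\subsection{Critical elements}

\begin{defi}
Let $M$ be a cancellative monoid. A nonzero element $f\in K[M]$ is \textbf{radical} if $f\in J(K[Q])$ for some submonoid $Q$ of $M$. It is \textbf{critical} if, in addition, no radical element of $K[M]$ has a support of smaller cardinality.
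\end{defi}

\begin{rem}\label{rem:critical}
If $K[M]$ has a radical element, then it has a critical one. The augmentation $K[Q]\to K$ vanishes on $J(K[Q])$, so the support of a radical element has at least two points. If $f\in J(K[Q])$ is critical and $x\in Q$, then $fx$ is critical as well, since $|\supp fx|=|\supp f|$.
\end{rem}

\begin{prop}[cf. \cite{okn94}]\label{prop:oneclass}
Let $f\in K[M]$ be critical, with support $A$, and let $Q$ be any submonoid of $M$ such that $f\in J(K[Q])$. Then $A$ lies in a single $\rho_Q$-class. Moreover,
$$aQ\cap bQ\neq\emptyset\quad\text{and}\quad Qa\cap Qb\neq\emptyset\qquad\text{for all }a,b\in A.$$
\end{prop}

\begin{proof}
Suppose that $A$ meets more than one class. Choose $x\in Q$ so that the number of pairs $(a,b)\in A\times A$ with $axQ\cap bxQ=\emptyset$ is as large as possible. This number is positive. Disjointness persists when $x$ is replaced by $xz$ with $z\in Q$. Hence, by maximality, every pair $a,b\in A$ satisfies either $axQ\cap bxQ=\emptyset$ or $ax\,\rho_Q\,bx$. Let $\alpha_1,\dots,\alpha_r\in\overline Q$ be the distinct classes that meet $Ax$. Then $r\geq2$ and, by Lemma \ref{lem:rho},
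\begin{equation}\label{eq:disjoint}
\alpha_i\overline Q\cap\alpha_j\overline Q=\emptyset\qquad\text{for }i\neq j.
\end{equation}
In particular, no $\alpha_i$ has a right inverse.

Consider an equality $wz=w'$ in $\overline Q$, where $z\in\overline Q$ and $w,w'$ are words in the $\alpha_i$. If both words are nonempty, their first letters agree by \eqref{eq:disjoint} and can be cancelled. The word $w'$ cannot be exhausted before $w$, because no $\alpha_i$ has a right inverse. So $w$ is a prefix of $w'$, and $z$ is the value of the remaining suffix. It follows that $W=\mon{\alpha_1,\dots,\alpha_r}$ is left unitary in $\overline Q$. Taking $z=1$, we also see that $W$ is free on the $\alpha_i$.

Let $Q_0$ and $Q_1$ be the preimages in $Q$ of $W$ and of $\mon{\alpha_1}$, respectively. By Lemma \ref{lem:restrict}(i), $fx\in J(K[Q_0])$. Since $W$ is free, $Q_0\setminus Q_1$ is an ideal of $Q_0$. By Lemma \ref{lem:restrict}(ii), the part of $fx$ supported on the class $\alpha_1$ lies in $J(K[Q_1])$. This part is nonzero and has fewer than $|A|$ terms, which is impossible.

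Thus $A$ lies in one class, and in particular $aQ\cap bQ\neq\emptyset$ for $a,b\in A$. The notion of a critical element is left-right symmetric, so the same argument in the opposite monoid gives $Qa\cap Qb\neq\emptyset$.
\end{proof}

\section{The group of fractions of a critical element}\label{sec:fractions}

In this section, $M$ is a cancellative monoid and $K$ has arbitrary characteristic. We first attach a group to each critical element of $K[M]$. This is \cite[Corollary 1]{okn94}, with the extra information that the support of the element generates the group.

\begin{prop}\label{prop:fractions}
Let $f\in K[M]$ be critical, with support $A$. There are a submonoid $P$ of $M$ and a group $G\supseteq P$ such that $f\in J(K[P])$, the group $G$ is generated by $A$, and $G=PP^{-1}=P^{-1}P$.
\end{prop}

\begin{proof}
Choose $Q$ with $f\in J(K[Q])$, and let $P$ be the smallest left unitary submonoid of $Q$ that contains $A$. By Lemma \ref{lem:restrict}, $f\in J(K[P])$. By Proposition \ref{prop:oneclass}, the image of $A$ in $\overline P=P/\rho_P$ is a single element $\alpha$.

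Let $C$ be the subgroup generated by $\alpha$ if $\alpha$ is invertible, and let $C=\mon{\alpha}$ otherwise. We claim that $C$ is left unitary in $\overline P$. This is clear in the first case. In the second, $\alpha$ has no right inverse, because right inverses in a left cancellative monoid are two-sided. Hence $\alpha^iz=\alpha^j$ forces $i\leq j$ and $z=\alpha^{j-i}$, as claimed.

The minimality of $P$ now gives $\overline P=C$, which is commutative. By Lemma \ref{lem:rho}, any two principal right ideals of $P$ meet. By Ore's theorem, $P$ embeds in a group $G=PP^{-1}$. If $H$ is the subgroup generated by $A$, then $P\cap H$ is left unitary in $P$ and contains $A$. Thus $P\subseteq H$, and $H=G$.

Finally, let $P_1$ be the smallest right unitary submonoid of $P$ that contains $A$. By symmetry, any two principal left ideals of $P_1$ meet. Therefore $P_1^{-1}P_1$ is a subgroup of $G$. It contains $A$, and so $G=P_1^{-1}P_1=P^{-1}P$.
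\end{proof}

\begin{defi}
We call $(f,P,G)$ as in Proposition \ref{prop:fractions} a \textbf{critical triple} for $M$. Its \textbf{ratio subgroup} is the normal closure $N$ in $G$ of $\{ba^{-1}\mid a,b\in\supp f\}$.
\end{defi}

\begin{rem}\label{rem:triple}
The quotient $G/N$ is cyclic, and $N\neq1$ by Remark \ref{rem:critical}. If $M$ is contained in a group $\Gamma$, then $G$ may be identified with the subgroup $PP^{-1}$ of $\Gamma$. Clearing denominators one at a time, we also find for each finite set $B\subseteq G$ elements $s,t\in P$ such that
\begin{equation}\label{eq:denominators}
Bs\subseteq P,\qquad tB\subseteq P,\qquad\text{and hence}\qquad BstB\subseteq P.
\end{equation}
\end{rem}

For the rest of the section, we fix a critical triple $(f,P,G)$ with ratio subgroup $N$, and we put $A=\supp f$.

\subsection{The ratio subgroup}

The monoid $P$ may be much larger than $\mon{A}$. The following lemma gives a condition under which we can descend to the monoid generated by a support.

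\begin{lemma}\label{lem:escape}
Let $h\in J(K[P])$ have support $B$. Suppose that each element of $G$ belongs to $B^n$ for only finitely many $n\geq0$. Then $h\in J(K[\mon{B}])$.
\end{lemma}

\begin{proof}
Put $T=\mon B$, let $y\in K[T]hK[T]$, and let $v\in K[P]$ be the inverse of $1-y$. For every $n\geq 1$,
$$v=1+y+\dots+y^{n-1}+y^nv\qquad\text{and}\qquad\supp y^n\subseteq\bigcup_{k\geq n}B^k.$$
For large $n$, this union misses the finite set $(\supp v)(\supp v)^{-1}$, so the supports of $y^nv$ and $v$ are disjoint. Hence $\supp v\subseteq\supp(1+y+\dots+y^{n-1})\subseteq T$. Thus $h$ generates a quasi-regular ideal of $K[T]$.
\end{proof}

The computation in the next proof is of a kind used by Milnor and Rosset in the study of growth \cite{milnor,rosset}; compare also \cite{bns}.

\begin{prop}\label{prop:fg}
The group $N$ is finitely generated.
\end{prop}

\begin{proof}
As $G$ is finitely generated, we may assume that $G/N$ is infinite. Then there is a homomorphism $\chi:G\to\ZZ$ with $\chi(A)=\{1\}$. Since $A^n\subseteq\chi^{-1}(n)$, Lemma \ref{lem:escape} gives $f\in J(K[T])$, where $T=\mon A$.

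Fix $a\in A$. For $b\in A$ and $j\in\ZZ$, put $t_{b,j}=a^jba^{-j-1}$, and let $F_j=\{t_{b,j}\mid b\in A\}$. The subgroup generated by all the $F_j$ contains $F_0$ and is normalized by $a$. Since $a$ and $F_0$ generate $G$, this subgroup is $N$. Observe that $t_{a,j}=1$ and that, for $b_0,\dots,b_m\in A$,
\begin{equation}\label{eq:words}
b_0b_1\cdots b_m=t_{b_0,0}\,t_{b_1,1}\cdots t_{b_m,m}\,a^{m+1}.
\end{equation}

We apply Proposition \ref{prop:oneclass} to $T$. For each $b\in A$ it gives equalities
$$aw_1=bw_2\qquad\text{and}\qquad w_3a=w_4b,$$
where the $w_i$ are words in $A$. Applying $\chi$ shows that the two sides of each equality have the same length. We multiply the first on the right and the second on the left by powers of $a$, so that all the $w_i$, for all $b$, have a common length $m\geq1$.

By \eqref{eq:words}, the first equality gives $t_{b,0}\in\langle F_1,\dots,F_m\rangle$, and the second gives $t_{b,m}\in\langle F_0,\dots,F_{m-1}\rangle$. Conjugating by powers of $a$, we get
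$$F_j\subseteq\langle F_{j+1},\dots,F_{j+m}\rangle\qquad\text{and}\qquad F_j\subseteq\langle F_{j-m},\dots,F_{j-1}\rangle$$
for all $j\in\ZZ$. By induction in both directions, the finite set $F_1\cup\dots\cup F_m$ generates $N$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $F$ be a finite group whose order is invertible in $K$. Then every homomorphism $\pi:G\to F$ is trivial on $N$.
\end{prop}

\begin{proof}
The homomorphism $\pi$ defines an $F$-grading of $K[P]$. By Theorem \ref{thm:cm}, the homogeneous components of $f$ belong to $J(K[P])$. As $f$ is critical, only one of them is nonzero. So $\pi$ is constant on $A$.
\end{proof}

\subsection{Actions on hyperbolic spaces}

Suppose that $G$ acts by isometries on a Gromov hyperbolic geodesic space $(X,d)$, which need not be proper. We refer to \cite{gromov,dsu} for the facts recalled here. Fix $o\in X$ and, for $g,h\in G$, write
$$|g|=d(o,go),\qquad\gp gh=\tfrac12\big(|g|+|h|-|g^{-1}h|\big).$$
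Directly from the definition,
\begin{equation}\label{eq:gromov}
\gp g{gh}=|g|-\gp{g^{-1}}h,\qquad|gh|=|g|+|h|-2\gp{g^{-1}}h.
\end{equation}
Hyperbolicity provides $\delta\geq0$ such that
\begin{equation}\label{eq:hyp}
\gp gk\geq\min\{\gp gh,\gp hk\}-\delta\qquad\text{for all }g,h,k\in G.
\end{equation}

For $\xi$ in the Gromov boundary $\partial X$, we write $g_n\to\xi$ if $g_no$ converges to $\xi$. In this case $|g_n|\to\infty$, and $hg_nk\to h\xi$ for all $h,k\in G$. If moreover $\gp{g_n}{h_n}\to\infty$, then $h_n\to\xi$. If instead $h_n\to\eta\neq\xi$, then $\gp{g_n}{h_n}$ is bounded.

A loxodromic element $g$ fixes exactly two points of $\partial X$, namely the limits $g^{\pm}$ of the sequences $g^{\pm n}$. Its nontrivial powers are loxodromic and have the same two fixed points.

\begin{defi}
An action on a hyperbolic space is \textbf{of general type} if there are two loxodromic elements with no common fixed point in the boundary.
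\end{defi}

We will rule out such actions by finding a translate $fx$ whose support plays ping-pong. The estimates are the usual ones for Schottky sets (see, for instance, \cite{gouezel}). The difficulty is that $x$ must lie in $P$, and the next lemma deals with it.

\begin{lemma}\label{lem:sequence}
Suppose that the action of $G$ is of general type. Then there are $a,b\in A$, points $\zeta,\eta\in\partial X$ and a sequence $(x_n)$ in $P$ such that
$$a\zeta\neq b\zeta,\qquad\eta\notin A\zeta,\qquad x_n\to\zeta,\qquad x_n^{-1}\to\eta.$$
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be loxodromic elements with no common fixed point. A boundary point not fixed by $h_i$ has an infinite orbit under $\langle h_i\rangle$. Hence all $G$-orbits in $\partial X$ are infinite.

Let $\Lambda$ be the $G$-invariant set of all points $g^+$ with $g$ loxodromic. If all elements of $A$ induced the same permutation of $\Lambda$, then $G$ would act on $\Lambda$ through a cyclic group. Then $h_1$ would fix the infinitely many points $h_2^kh_1^+$, which is absurd. So there are a loxodromic element $g$ and $a,b\in A$ with $a\zeta\neq b\zeta$, where $\zeta=g^+$.

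As orbits are infinite, we can choose $e\in G$ such that $\eta=e^{-1}g^-\notin A\zeta$. We can also choose $c_1,c_2,c_3,d_1,d_2,d_3\in G$ such that the three points $c_i^{-1}g^-$ are distinct and the three points $d_jg^+$ are distinct. Put
$$u_{i,n}=g^nc_i,\qquad v_{j,n}=d_jg^ne.$$
Then $u_{i,n}\to\zeta$, $u_{i,n}^{-1}\to c_i^{-1}g^-$, $v_{j,n}\to d_jg^+$ and $v_{j,n}^{-1}\to\eta$. Hence there is a constant $C$ such that
$$\gp{u_{i,n}^{-1}}{u_{i',n}^{-1}}\leq C\quad\text{and}\quad\gp{v_{j,n}}{v_{j',n}}\leq C\qquad\text{for all }n,\ i\neq i',\ j\neq j'.$$

Fix $n$. By \eqref{eq:denominators}, there is $s_n\in P$ such that all nine elements $u_{i,n}s_nv_{j,n}$ belong to $P$. By \eqref{eq:hyp}, for each $j$ there is at most one $i$ with
$$\gp{u_{i,n}^{-1}}{s_nv_{j,n}}>C+\delta,$$
and for each $i$ there is at most one $j$ with
$$\gp{v_{j,n}}{(u_{i,n}s_n)^{-1}}>C+\delta.$$
These conditions account for at most six of the nine pairs. Choose a pair $(i,j)$ that satisfies neither, and put $x_n=u_{i,n}s_nv_{j,n}\in P$. By \eqref{eq:gromov},
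$$\gp{u_{i,n}}{x_n}\geq|u_{i,n}|-C-\delta,\qquad\gp{v_{j,n}^{-1}}{x_n^{-1}}\geq|v_{j,n}|-C-\delta.$$
Along a subsequence on which $(i,j)$ is constant, we get $x_n\to\zeta$ and $x_n^{-1}\to\eta$.
\end{proof}

\begin{prop}\label{prop:ngt}
The group $G$ has no action of general type on a hyperbolic space.
\end{prop}

\begin{proof}
Suppose that it has one, and take $a,b,\zeta,\eta$ and $(x_n)$ from Lemma \ref{lem:sequence}. For $c\in A$ we have $cx_n\to c\zeta$ and $(cx_n)^{-1}\to\eta$. So there is $D\geq0$ such that
\begin{equation}\label{eq:D}
\gp{(cx_n)^{-1}}{c'x_n}\leq D\quad\text{and}\quad\gp{ax_n}{bx_n}\leq D\qquad\text{for all }n\text{ and }c,c'\in A.
\end{equation}
Fix $x=x_n$ with $n$ so large that every $y\in B:=Ax$ satisfies $|y|\geq2D+2\delta+1$. Put $T=\mon B$. We claim that
\begin{equation}\label{eq:chain}
\gp{y^{-1}}w\leq D+\delta\quad\text{and}\quad\gp y{yw}\geq D+\delta+1\qquad\text{for all }y\in B,\ w\in T.
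\end{equation}
By \eqref{eq:gromov}, the second inequality follows from the first. We prove the first by induction on the length of $w$ as a word in $B$. It is trivial for $w=1$. Suppose that it holds for $w$ and all elements of $B$, and let $y,z\in B$. By \eqref{eq:D} and \eqref{eq:hyp},
$$D\geq\gp{y^{-1}}z\geq\min\{\gp{y^{-1}}{zw},\gp{zw}z\}-\delta.$$
Since $\gp{zw}z>D+\delta$, we obtain $\gp{y^{-1}}{zw}\leq D+\delta$. This proves the claim.

From \eqref{eq:gromov} and \eqref{eq:chain} we get $|yw|\geq|w|+1$. Hence $|w|\geq m$ for all $w\in B^m$. As $fx\in J(K[P])$ has support $B$, Lemma \ref{lem:escape} gives $fx\in J(K[T])$. The element $fx$ is critical, so Proposition \ref{prop:oneclass} provides some $w\in axT\cap bxT$. But then
$$\gp{ax}{bx}\geq\min\{\gp{ax}w,\gp w{bx}\}-\delta\geq D+1,$$
which contradicts \eqref{eq:D}.
\end{proof}

\section{The semiprimitivity of cancellative semigroup algebras}\label{sec:main}

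We now assemble the properties of critical triples. Recall that a semigroup has the \emph{unique product property} if, for all nonempty finite subsets $Y$ and $Z$, some element has exactly one factorization $yz$ with $y\in Y$ and $z\in Z$. Left-orderable groups have this property, and the class of unique product groups is closed under subgroups and extensions \cite[Section 13.1]{passman}. By \cite{okn94}, $J(K[S])=0$ for every unique product semigroup $S$ and every field $K$.

\begin{defi}\label{def:exceptional}
A group $G$, with commutator subgroup $G'$, is \textbf{exceptional} if:
\begin{enumerate}[{\normalfont (i)}]
\item $G/G'$ is cyclic, and $G'$ is nontrivial and finitely generated;
\item $G'$ has no nontrivial finite quotient;
\item $G'$ is not a unique product group;
\item $G$ has no action of general type on a hyperbolic space.
\end{enumerate}
\end{defi}

\begin{teo}\label{thm:main}
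Let $K$ be a field of characteristic zero and let $S$ be a cancellative semigroup. If $J(K[S])\neq0$, then $S^1$ has a submonoid $P$ with a group of fractions $G=PP^{-1}=P^{-1}P$ which is exceptional. More precisely, for every critical triple $(f,P,G)$ for $S^1$, the group $G$ is exceptional and the ratio subgroup is $G'$.

In particular, if a group $\Gamma$ has no exceptional subgroup, then $K[S]$ is semiprimitive for every subsemigroup $S$ of $\Gamma$.
\end{teo}

\begin{proof}
Since $J(K[S^1])\neq0$, critical triples for $S^1$ exist. Let $(f,P,G)$ be one, with ratio subgroup $N$. By Remark \ref{rem:triple} and Proposition \ref{prop:fg}, $N$ is nontrivial and finitely generated, and $G/N$ is cyclic.

Suppose that $N$ has a proper subgroup of finite index. Being finitely generated, it then has a proper characteristic subgroup $N_0$ of finite index. The group $G/N_0$ is finite-by-cyclic, hence virtually cyclic, and hence residually finite. So $N$ has nontrivial image in a finite quotient of $G$, contrary to Proposition \ref{prop:finite}. Thus $N$ has no nontrivial finite quotient. Its abelianization is finitely generated, so it must be trivial. Therefore $N=N'\subseteq G'\subseteq N$, and conditions (i) and (ii) hold.

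Suppose that $N$ is a unique product group. If $G/N$ is infinite, then $G$ and $P$ have the unique product property, contrary to $J(K[P])\neq0$. If $G/N$ has finite order $k$, choose $a\in\supp f$. The nonzero element $a^{k-1}f$ is supported on $P\cap N$, so it lies in $J(K[P\cap N])$ by Lemma \ref{lem:restrict}. This is again impossible, and (iii) follows.

Condition (iv) is Proposition \ref{prop:ngt}. Finally, if $S\subseteq\Gamma$, then $S^1$ and $G$ embed in $\Gamma$, by Remark \ref{rem:triple}.
\end{proof}

\begin{rem}\label{rem:left}
A nontrivial finitely generated group has a simple quotient. Hence the commutator subgroup of an exceptional group maps onto an infinite finitely generated simple group. Exceptional groups do exist: every infinite finitely generated simple torsion group is one. For this reason, Theorem \ref{thm:main} does not decide the question for all cancellative semigroups. We know of no cancellative semigroup whose algebra in characteristic zero has nonzero radical.
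\end{rem}

\subsection{The locally graded case}\label{sub:lg}

A group is \emph{locally graded} if each of its nontrivial finitely generated subgroups has a nontrivial finite quotient. This class is closed under subgroups, extensions, directed unions and Cartesian products. It contains the solvable, elementary amenable, locally indicable and residually finite groups, and also the linear groups by Malcev's theorem.

\begin{cor}\label{cor:lg}
Let $K$ be a field of characteristic zero. Then $K[S]$ is semiprimitive for every subsemigroup $S$ of a locally graded group.
\end{cor}

\begin{proof}
No subgroup of a locally graded group satisfies both (i) and (ii) of Definition \ref{def:exceptional}.
\end{proof}

\begin{exe}
The wreath product $\operatorname{Sym}(3)\wr\ZZ$ is finitely generated and solvable. It has torsion, and it is not residually finite \cite{gruenberg}, hence not linear. Corollary \ref{cor:lg} applies to all of its subsemigroups.
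\end{exe}

\begin{exe}
Let $\sigma$ be an automorphism of a locally graded group $H$. The skew polynomial ring $K[H][t;\sigma]$ is the algebra of a submonoid of the locally graded group $H\rtimes_\sigma\ZZ$. It is therefore semiprimitive in characteristic zero.
\end{exe}

\subsection{The hyperbolic case}\label{sub:hyp}

Condition (iv) lets us reach groups that have no finite quotients at all.

\begin{cor}\label{cor:hyp}
Let $K$ be a field of characteristic zero, and let $\mathcal U$ be the class of groups that are locally graded or have the unique product property. Suppose that $\Gamma$ is one of the following:
\begin{enumerate}[{\normalfont (i)}]
\item a hyperbolic group;
\item a finitely generated group that is hyperbolic relative to finitely many subgroups in $\mathcal U$;
\item the fundamental group of a graph of groups whose vertex groups are in $\mathcal U$.
\end{enumerate}
Then $K[S]$ is semiprimitive for every subsemigroup $S$ of $\Gamma$.
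\end{cor}

\begin{proof}
Suppose that $G\leq\Gamma$ is exceptional. Then $G'\notin\mathcal U$. As $\mathcal U$ is closed under subgroups, we reach a contradiction once we place $G'$ inside a member of $\mathcal U$.

In cases (i) and (ii), let $\Gamma$ act on its Cayley graph or on its cusped space, respectively. A subgroup whose action is not of general type is finite, virtually cyclic, or conjugate into a peripheral subgroup \cite{gromov,bowditch}. Hence $G\in\mathcal U$.

In case (iii), let $\Gamma$ act on its Bass--Serre tree. The action of $G$ is not of general type, so $G$ preserves a vertex, an end, or a pair of ends. Since $G'$ has no subgroup of index two, it fixes a vertex or an end. If it fixes an end, then the signed translation length towards that end is a homomorphism $G'\to\ZZ$, which must be zero. Each element of $G'$ then fixes pointwise a ray leading to the end. As $G'$ is finitely generated, it fixes a vertex in this case too. Thus $G'$ is conjugate into a vertex group.
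\end{proof}

\begin{exe}
The finitely presented simple groups of Burger and Mozes are amalgams of free groups \cite{bm}. They are not locally graded, but item (iii) applies to them. As for item (i), hyperbolic groups that are not residually finite have recently been announced (see \cite{lm}), so this case cannot simply be referred to Maschke's theorem.
\end{exe}

\subsection{The transcendental case}\label{sub:trans}

Over a field such as $\CC$, the radical comes from a nil ideal, and this restricts $G'$ further. We use two results of Amitsur on an algebra $R$ over a field $k$ (see \cite[Sections 7.2 and 7.3]{passman}). If $F/k$ is separable algebraic, then $J(F\otimes_kR)=F\otimes_kJ(R)$. If $F/k$ is a proper purely transcendental extension, then $J(F\otimes_kR)=F\otimes_kI$ for a nil ideal $I$ of $R$.

\begin{teo}\label{thm:trans}
Let $K$ be a field of characteristic zero that is not algebraic over $\QQ$, and let $(f,P,G)$ be a critical triple over $K$ for a cancellative monoid. Then $\QQ[G']$ is not a domain, and the reduced $C^*$-algebra $C^*_r(G')$ is not simple.
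\end{teo}

\begin{proof}
Passing through a transcendence basis of $K$, we get $J(K[P])=K\otimes_\QQ I_0$ for a nil ideal $I_0$ of $\QQ[P]$. Expanding the coefficients of $f$ in a basis of $K$ over $\QQ$, we find a nonzero $f_0\in I_0$ with $\supp f_0\subseteq\supp f$. Consider the ideal
$$I=\QQ[G']\cap\QQ[G]\,f_0\,\QQ[G]$$
of $\QQ[G']$. It is nonzero, because $G'$ is the ratio subgroup and so $f_0a^{-1}\in I$ for $a\in\supp f$.

Let $q\in I$. By \eqref{eq:denominators}, there are $u,v\in P$ with $uqv\in I_0$. For $s=vu$, the element $qs=u^{-1}(uqv)u$ is then nilpotent. Hence, for some $m\geq 0$,
\begin{equation}\label{eq:product}
q\,(sqs^{-1})\cdots(s^mqs^{-m})=0\quad\text{in }\QQ[G'].
\end{equation}
Taking $q\neq0$ shows that $\QQ[G']$ is not a domain. Conjugation by $s$ extends to an automorphism of $C^*_r(G')$, so \eqref{eq:product} also shows that no element of $I$ is invertible in $C^*_r(G')$.

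The closure of $I+iI$ is a nonzero ideal of $C^*_r(G')$. If this algebra were simple, there would be $q,q'\in I$ with $\|1-q-iq'\|<1$. Complex conjugation of coefficients preserves the reduced norm, so $\|1-q+iq'\|<1$ as well. Averaging gives $\|1-q\|<1$. Then $q$ is invertible, a contradiction.
\end{proof}

\begin{cor}
Let $\Gamma$ be a group. Suppose that, for each nontrivial finitely generated subgroup $H$ with no nontrivial finite quotient, either $C^*_r(H)$ is simple or $\QQ[H]$ is a domain. Then $\CC[S]$ is semiprimitive for every subsemigroup $S$ of $\Gamma$.
\end{cor}

\begin{proof}
Otherwise Theorems \ref{thm:main} and \ref{thm:trans} give a subgroup $H=G'$ that violates the hypothesis.
\end{proof}

\subsection{The modular case}\label{sub:mod}

Assume now that $\cha K=p>0$. Proposition \ref{prop:finite} says nothing about quotients of order divisible by $p$, and we will get past them using semiprimeness. By a theorem of Passman, $K[G]$ is semiprime if $G$ has no element of order $p$ \cite[Section 4.2]{passman}. The transfer to $K[P]$ is known (see \cite[Chapter 7]{oknbook}). We include its proof, which follows Passman's $\Delta$-method.

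\begin{lemma}\label{lem:semiprime}
Let $P$ be a submonoid of a group $G=PP^{-1}$. If $K[G]$ is semiprime, then so is $K[P]$.
\end{lemma}

\begin{proof}
Suppose that $0\neq y\in K[P]$ and $yPy=0$. Choose $a\in\supp y$ and put $z=a^{-1}y$. Let $\Delta$ be the normal subgroup of elements of $G$ with finite conjugacy class. Write $z=z_0+z_1$, with $z_0$ supported on $\Delta$ and $z_1$ on $G\setminus\Delta$. Then $z_0\neq0$, and there is a normal subgroup $C$ of finite index in $G$ that centralizes $\supp z_0$.

We claim that $z_0sy=0$ for all $s\in P$. Suppose instead that $h\in\supp(z_0sy)$. For $c\in P\cap C$,
$$0=c^{-1}zcsy=z_0sy+(c^{-1}z_1c)sy.$$
So $c^{-1}gc=hk^{-1}$ for some $g\in\supp z_1$ and $k\in\supp(sy)$. Hence $P\cap C$ is covered by finitely many cosets $H_1c_1,\dots,H_rc_r$, where each $H_i$ is the centralizer in $C$ of an element outside $\Delta$. These subgroups have infinite index in $C$.

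By B.~H.~Neumann's lemma, $C$ is not a finite union of cosets of the $H_i$. We can therefore choose, one at a time, $b_0,\dots,b_r\in C$ such that $b_jb_l^{-1}\notin H_1\cup\dots\cup H_r$ for $j\neq l$. There is $t\in P$ with $b_jt\in P$ for all $j$. Replacing $t$ by a power, we may assume that $t\in C$. Then the $r+1$ elements $b_jt$ lie in $P\cap C$, and no two of them lie in the same coset $H_ic_i$. This contradiction proves the claim.

The image of $P$ in the finite group $G/C$ is a subgroup, and so it is all of $G/C$. Every $g\in G$ thus has the form $cs$ with $c\in C$ and $s\in P$, and $z_0gy=cz_0sy=0$. It follows that $(g^{-1}z_0g)z=0$ for all $g\in G$. Taking the part supported on $\Delta$, we get $(g^{-1}z_0g)z_0=0$. Thus $z_0K[G]z_0=0$, and $K[G]$ is not semiprime.
\end{proof}

We recall the hierarchy of Kropholler, Linnell and Moody. For a class $\XX$ of groups, $\LX$ is the class of groups whose finitely generated subgroups lie in $\XX$. Let $\XX_0$ consist of the trivial group. Let $\XX_{\alpha+1}$ consist of the groups that have a normal subgroup in $\LX_\alpha$ with finitely generated virtually abelian quotient, and take unions at limit ordinals. These classes are closed under subgroups, and their union is the class of elementary amenable groups \cite[Lemma 3.1]{klm}.

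We also use Shmel'kin's theorem: for every prime $\ell$, a virtually polycyclic group has a normal subgroup of finite index that is residually a finite $\ell$-group (see \cite[Chapter 1]{segal}).

\begin{teo}\label{thm:modular}
Let $K$ be a field of characteristic $p>0$ and let $\Gamma$ be an elementary amenable group. Then $K[S]$ is semiprimitive for every subsemigroup $S$ of $\Gamma$ if and only if $\Gamma$ has no element of order $p$.
\end{teo}

\begin{proof}
The condition is necessary, since the algebra of a group of order $p$ is not semiprimitive. For the converse, we prove the following statement by induction on the ordinal $\alpha$. The theorem is the case $L=\Gamma$, for a large enough $\alpha$.

\begin{quote}
If a group $\Gamma$ has no element of order $p$ and has a normal subgroup $L\in\LX_\alpha$ with $\Gamma/L$ virtually polycyclic, then $K[\Gamma]$ contains no radical element.
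\end{quote}

Assume the statement for all ordinals below $\alpha$, and suppose that it fails for $\Gamma$ and $L$. Fix a prime $\ell\neq p$. Let $\Gamma_0\supseteq L$ be a normal subgroup of finite index $n$ in $\Gamma$ such that $\Gamma_0/L$ is residually a finite $\ell$-group.

We first show that $K[\Gamma_0]$ contains a radical element. Let $(f_1,P_1,G_1)$ be a critical triple for $\Gamma$. Since $G_1\leq\Gamma$, Lemma \ref{lem:semiprime} shows that $K[P_1]$ is semiprime, and so $J(K[P_1])^n\neq0$. By Theorem \ref{thm:cm}, $J(K[P_1])$ contains a nonzero element $y$ that is homogeneous for the grading by $\Gamma/\Gamma_0$. If $s\in\supp y$, then $s^{n-1}y$ is supported on $P_1\cap\Gamma_0$. By Lemma \ref{lem:restrict}, it is a radical element of $K[\Gamma_0]$.

Now let $(f,P,G)$ be a critical triple for $\Gamma_0$, with ratio subgroup $N$. By Proposition \ref{prop:finite}, every homomorphism from $\Gamma_0$ to a finite $\ell$-group is trivial on $N$. Hence $N\subseteq L$. By Proposition \ref{prop:fg}, $N\in\XX_\alpha$, and as $N\neq1$ there is $\beta<\alpha$ with $N\in\XX_{\beta+1}$. So $N$ has a normal subgroup $N_1\in\LX_\beta$ with $N/N_1$ virtually abelian.

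Since $N$ is finitely generated, it has a characteristic subgroup $N_2$ of finite index whose image in $N/N_1$ is abelian. The commutator subgroup $N_2'$ is normal in $G$. It is contained in $N_1$, so it lies in $\LX_\beta$. Moreover, $N_2/N_2'$ is finitely generated abelian, $N/N_2$ is finite and $G/N$ is cyclic. Hence $G/N_2'$ is virtually polycyclic. By the induction hypothesis, $K[G]$ contains no radical element. But it contains $f$, a contradiction.
\end{proof}

\end{document}
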